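\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{{\cal F}}
\newcommand{\WW}{{\cal W}}
\newcommand{\MM}{{\cal M}}
\newcommand{\OO}{{\cal O}}
\newcommand{\ch}{\mathrm{ch}_c}
\newcommand{\pt}{\mathrm{pt}_c}

\begin{document}
\title{List and on-line clique coloring of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique coloring of a graph is a vertex coloring with no monochromatic maximal clique. For $G(n,1/2)$ the number of colors needed is known to be $(1/2+o(1))\log_2 n$ with high probability. We determine the asymptotics of the list and on-line list versions of this parameter. They are $(1/2+o(1))\log_\varphi n$, where $\varphi$ is the golden ratio, and $(1+o(1))\log_2 n$, respectively. Thus three invariants whose analogues for proper colorings are asymptotically equal for almost all graphs differ here by constant factors. The list version is determined for every fixed edge probability. The proofs rest on a description of the large sets that contain no maximal clique, and on the fact that every set of $n^{1/2-\delta}$ vertices can be colored from lists of bounded size.
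\end{abstract}

\section{The main results}

Call a set of vertices of a graph $G=(V,E)$ {\em free} if it contains no clique of size at least two that is maximal in $G$. A {\em clique coloring} is a vertex coloring all of whose classes are free, and the {\em clique chromatic number} $\chi_c(G)$ is the least number of colors in such a coloring. The {\em clique choice number} $\ch(G)$ is the least $k$ such that, however each vertex is given a list of $k$ colors, there is a clique coloring in which every vertex gets a color from its list. Clique colorings from lists were studied by Mohar and \v{S}krekovski \cite{MS} and by Marx \cite{Ma}.

The on-line version is the painting game of Schauz \cite{Sc} and Zhu \cite{Zh}, played on the hypergraph of maximal cliques. In each round Lister marks a nonempty set of uncolored vertices, and Painter gives a new color to a free subset of it. Lister wins if, at the end of some round, an uncolored vertex has been marked $k$ times. The {\em clique paint number} $\pt(G)$ is the least $k$ for which Painter can prevent this. Lister may reveal fixed lists one color at a time, and hence $\chi_c(G)\le\ch(G)\le\pt(G)$.

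For proper colorings of dense random graphs, lists make asymptotically no difference. Answering a question of Erd\H{o}s, Rubin and Taylor \cite{ERT}, Alon \cite{Al1} proved that the choice number of $G(n,1/2)$ is $o(n)$ with high probability (whp), that is, with probability $1-o(1)$ as $n\to\infty$. Kahn (see \cite{Al2}) showed that it is asymptotic to the chromatic number, and Frieze, Mitsche, P\'erez-Gim\'enez and Pra{\l}at \cite{FMPP} proved the same for the paint number.

Clique colorings of random graphs were first considered by McDiarmid, Mitsche and Pra{\l}at \cite{MMP}, who showed that for fixed $p$ whp $\chi_c(G(n,p))\le(1/2+o(1))\log_{1/(1-p)}n$. Alon and Krivelevich \cite{AK} obtained a lower bound of the same order, and Demidovich and Zhukovskii \cite{DZ} proved that the constant $1/2$ is correct for $p\ge1/2$. Sparser graphs are treated in \cite{FW,LMW}. To our knowledge the list versions have not been considered for random graphs. For $G(n,1/2)$ the results above, with a simple weight argument, place both of them between $(1/2-o(1))\log_2n$ and $(1+o(1))\log_2n$. We determine both, and find that the analogues of the theorems of Kahn and of Frieze et al.\ are false.

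\begin{theo}
\label{t11}
Let $\varphi=(1+\sqrt5)/2$. Whp the random graph $G=G(n,1/2)$ satisfies
$$
\ch(G)=\left(\tfrac12+o(1)\right)\log_\varphi n
\qquad\mbox{and}\qquad
\pt(G)=(1+o(1))\log_2 n .
$$
\end{theo}

So $\chi_c$, $\ch$ and $\pt$ are asymptotic to $0.5$, $0.7202\ldots$ and $1$ times $\log_2n$. The first formula is a special case of the following.

\begin{theo}
\label{t12}
Fix $0<p<1$, put $q=1-p$, and let $y$ be the positive root of $py^2+qy=q$. Then whp
$$
\ch(G(n,p))=\left(\tfrac12+o(1)\right)\log_{1/y}n .
$$
\end{theo}

It is easy to check that $q<y<\sqrt q$. Thus for every fixed $p$ the clique choice number exceeds the clique chromatic number by a constant factor.

Here is the source of the quadratic equation. A color can be used on the neighborhood of a vertex, or on an essentially arbitrary set of about $\sqrt n$ vertices. We show that there is nothing better to do with it. Suppose that a fraction $\alpha$ of the colors is used in the first way, and that the lists are random sets of size $k$. About $n(1-p\alpha)^k$ vertices are then left for the other colors, and about $n(q\alpha)^k$ of these have no other color in their list. The first number must be at most about $\sqrt n$ and the second less than $1$. The best choice of $\alpha$ has $1-p\alpha=y$ and $q\alpha=y^2$.

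Section 2 establishes the properties of $G(n,p)$ that we need, and Section 3 derives the theorems from them. From now on $p$ and $0<\delta<1/20$ are fixed, $q=1-p$, and $n$ is large. Implicit constants may depend on $p$ and $\delta$. We write $\log$ for $\log_2$ and $[b]$ for $\{1,\ldots,b\}$. The neighborhood of $v$ is $N(v)$, and every vertex outside $N(v)$, including $v$, is a {\em non-neighbor} of $v$. Note that $N(v)$ is always free.

\section{Preliminaries}

Throughout this section $G=G(n,p)=(V,E)$, and $g=g(p,\delta)$ is a sufficiently large constant.

\begin{definition}
For a nonempty $B\subseteq V$ let
$$
H(B)=\{w\in V:\ |B\setminus N(w)|<q|B|/2\}.
$$
A {\em container} is a set $H(B)$ with $|B|\in\{1,g\}$. In particular, $H(\{v\})=N(v)$ is a container.
\end{definition}

The two main lemmas deal with sets above and below the size $\sqrt n$.

\begin{lemma}
\label{large}
Whp, for every free set $Y$ with $|Y|\ge n^{1/2+\delta}$ there is a container $H$ with $|Y\setminus H|\le n^{\delta}$.
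\end{lemma}

\begin{lemma}
\label{small}
There is a constant $C=C(p,\delta)$ for which the following holds whp. For every set $R$ of at most $n^{1/2-\delta}$ vertices and every assignment of lists of size $C$ to its members, $R$ has a coloring from the lists in which all classes are free in $G$.
\end{lemma}

Lemma \ref{large} builds on the method of \cite{AK}, refined in \cite{DZ,FW}. It follows from \cite{DZ} that, for $p\ge1/2$, the large classes arising in their argument lie in a neighborhood apart from about $\sqrt n$ vertices. Such an error would allow the two kinds of color classes described above to be merged, so it is essential for us that the error is only $n^\delta$. In Lemma \ref{small} the difficulty is that $R$ will be dictated by the lists, and can contain $n^{\Omega(\log n)}$ cliques of size about $\log_{1/p}n$.

We use three auxiliary lemmas.

\begin{lemma}
\label{routine}
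Whp the following hold.
\begin{itemize}
\item[(i)] All degrees are $(p+o(1))n$, and every container has at most $(p+o(1))n$ vertices.
\item[(ii)] Every maximal clique has at least $(1-\delta)\log_{1/p}n$ vertices.
\item[(iii)] Every set of $w\ge10q^{-2}\ln n$ vertices has a member with at most $(1+p)w/2$ neighbors in the set.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{typical}
Let $\zeta\in\{q/4,\ \ln^{-2}n\}$. Whp, for every set $U$ with $|U|\ge n^{\delta/4}$ there is a set $E_\zeta(U)$ of at most $18\zeta^{-2}\ln n$ vertices such that
\begin{equation}
\label{etyp}
\big|\,|N(z)\cap W|-p|W|\,\big|\le\zeta|U|
\end{equation}
whenever $z\notin E_\zeta(U)$, $v\ne z$, and $W$ is either $U$ or $U\setminus N(v)$.
\end{lemma}

\begin{lemma}
\label{janson}
Whp every set $U$ with $|U|\ge n^{1/2+\delta/2}$ contains a clique $K$, $|K|\ge2$, with the following property: each $v\in V\setminus U$ that has at least $q|U|/4$ non-neighbors in $U$ has a non-neighbor in $K$.
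\end{lemma}

One more definition will be used to record the containers of a sequence of color classes. Put $b=\lceil\ln^3n\rceil$.

\begin{definition}
A {\em scheme} is a sequence $\sigma=(B_1,\ldots,B_b)$ of subsets of $V$, each of size $0$, $1$ or $g$. For $X\subseteq V$ let
\begin{eqnarray*}
M_\sigma(X)&=&\{c\in[b]:\ B_c\ne\emptyset,\ |B_c\setminus X|\ge q|B_c|/2\},\\
O_\sigma(X)&=&M_\sigma(X)\cup\{c\in[b]:\ B_c=\emptyset\}.
\end{eqnarray*}
For a vertex $w$ write $M_\sigma(w)=M_\sigma(N(w))$ and $O_\sigma(w)=O_\sigma(N(w))$. For $0\le x\le1$ let
$$
\MM(\sigma,x)=\{X:\ |M_\sigma(X)|\ge xb\},\qquad
\OO(\sigma,x)=\{X:\ |O_\sigma(X)|\ge(1-x)b\}.
$$
A family of subsets of $V$ is {\em dense} if it contains at least half of them.
\end{definition}

Thus $c\in M_\sigma(w)$ means that $B_c\neq\emptyset$ and the container $H(B_c)$ misses $w$. The number of schemes is $e^{O(\ln^4n)}$. The last lemma is needed only for the on-line result.

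\begin{lemma}
\label{harris}
Let $p=1/2$, let $m$ be a constant, and fix a partition of $V$ into sets $V_0,\ldots,V_{m-1}$ of size at least $\lfloor n/m\rfloor$. Whp the following holds for all $i$, all schemes $\sigma,\sigma'$ and all $x,x'$. If $\OO(\sigma,x)$ and $\MM(\sigma',x')$ are dense, then at least $n/(5m)$ vertices $w\in V_i$ satisfy $N(w)\in\OO(\sigma,x)\cap\MM(\sigma',x')$.
\end{lemma}

We begin with the two short proofs. The tail inequalities we use can be found in \cite{AS,JLR}.
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{routine}:}\,
The vertices outside $B$ belong to $H(B)$ independently. The probability is $p$ if $|B|=1$, and is at most $e^{-qg/8}\le p$ if $|B|=g$. There are $O(n^g)$ containers, so (i) follows from the Chernoff bound. A fixed set of fewer than $(1-\delta)\log_{1/p}n$ vertices has no common neighbor with probability at most $e^{-n^\delta/2}$, and there are $n^{O(\log n)}$ such sets. This gives (ii). A fixed $w$-set spans more than $\frac{1+p}{2}\binom w2$ edges with probability at most $e^{-q^2w(w-1)/4}$, which is at most $n^{-2w}$ in the range of (iii). \hfill$\Box$
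\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{harris}:}\,
Both families are closed under taking subsets. By the Harris--Kleitman inequality (see \cite{AS}, Chapter 6), their intersection contains at least a quarter of all subsets of $V$. Membership of $X$ in the intersection depends only on $X\cap S$, where $S$ is the set of at most $2gb$ vertices that appear in $\sigma$ or $\sigma'$. The sets $N(w)\cap S$, $w\in V_i\setminus S$, are independent and uniform. Hence the conclusion fails for a fixed pair of families with probability $e^{-\Omega(n)}$. There are only $e^{O(\ln^4n)}$ pairs. \hfill$\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{typical}:}\,
Put $h=\lceil8\zeta^{-2}\ln n\rceil$, and suppose that the assertion fails for a set $U$ of size $u$. We can then choose triples $(z_i,v_i,W_i)$, $i\in[h]$, one after another, each violating (\ref{etyp}), so that $z_i\neq v_i$ and $z_i\notin\{z_j,v_j:j<i\}$. Let $U'$ be obtained from $U$ by removing all the $z_i$ and $v_i$. Since $2h\le\zeta u/2$, for every $i$
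\begin{equation}
\label{edev}
\big|\,|N(z_i)\cap W_i\cap U'|-p|W_i\cap U'|\,\big|>\zeta u/2 .
\end{equation}
Fix $U$, the vertices $z_i,v_i$, and which of the two forms each $W_i$ has. Expose the edges between $U'$ and $v_1,z_1,v_2,z_2,\ldots$ in this order. When $z_i$ is reached, the set $W_i\cap U'$ is known and no edge between $z_i$ and $U'$ has been exposed. So (\ref{edev}) has conditional probability at most $2e^{-\zeta^2u/2}$, by Hoeffding's inequality. The probability that some set of size $u$ fails is therefore at most
$$
n^u(2n^2)^h\left(2e^{-\zeta^2u/2}\right)^h\le(4n^2)^hn^{-3u}\le n^{-2u}.
$$
Summing over $u$ completes the proof. \hfill$\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{janson}:}\,
We argue as in \cite{AK}. Put $\kappa=\lceil(1+\delta/2)\log_{1/p}n\rceil$. Fix $U$ of size $u\ge n^{1/2+\delta/2}$ and expose the edges that leave it. By Lemma \ref{typical}, it suffices to consider outcomes in which at most $\ln^6n$ vertices outside $U$ have more than $(p+\ln^{-2}n)u$ neighbors in $U$.

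Let $\FF$ be the family of $\kappa$-subsets of $U$ that contain a non-neighbor of every $v\notin U$ having at least $qu/4$ non-neighbors in $U$. A random $\kappa$-subset of $U$ lies outside $\FF$ with probability at most
$$
n\,(p+\ln^{-2}n)^\kappa+(\ln^6n)(1-q/4)^\kappa=o(1).
$$
Hence $|\FF|\ge\frac12\binom u\kappa$.

Now expose the edges inside $U$. Let $\mu=|\FF|p^{\binom\kappa2}$ be the expected number of cliques in $\FF$. Let $\overline\Delta$ be the sum, over ordered pairs $K,K'\in\FF$ with $|K\cap K'|\ge2$ (possibly $K=K'$), of the probability that both are cliques. Then
$$
\frac{\overline\Delta}{\mu^2}\le2\sum_{i=2}^\kappa\binom\kappa i\frac{\binom u{\kappa-i}}{\binom u\kappa}\,p^{-\binom i2}
\le2\sum_{i=2}^\kappa\left(\frac{2\kappa^2p^{-(i-1)/2}}{u}\right)^i .
$$
A term with $i\le16/\delta$ is $O(\kappa^4/u^2)$. Since $p^{-(\kappa-1)/2}\le n^{1/2+\delta/4}$, every other term is at most $n^{-\delta i/8}\le u^{-2}$. Janson's inequality (\cite{JLR}, Theorem 2.18) bounds the probability that $\FF$ contains no clique by $e^{-\mu^2/(2\overline\Delta)}=e^{-\Omega(u^2/\kappa^5)}\le n^{-2u}$. A union bound over $U$ gives the result. \hfill$\Box$
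\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{large}:}\,
Assume the conclusions of Lemmas \ref{typical} and \ref{janson}. Let $|Y|\ge n^{1/2+\delta}$, and suppose that $|Y\setminus H|>n^\delta$ for every container $H$. We show that $Y$ is not free.

Let $A$ consist of the vertices outside $Y$ that have fewer than $q|Y|/2$ non-neighbors in $Y$. Then $A\subseteq E_{q/4}(Y)$, so $|A|\le288q^{-2}\ln n$. We first split $A$ into a small number of groups, each having many common non-neighbors in $Y$.

Put $g_0=\lceil qg/2\rceil$. If $|B|=g$, then each vertex of $Y\setminus H(B)$ has at least $g_0$ non-neighbors in $B$. Hence some $g_0$-subset of $B$ has at least $2^{-g}n^\delta\ge n^{\delta/2}$ common non-neighbors in $Y$. Remove such subsets from $A$ as long as at least $g$ vertices remain, and let each remaining vertex form a group by itself. A single vertex has more than $n^\delta$ non-neighbors in $Y$, since its neighborhood is a container. We obtain a partition $A=A_1\cup\cdots\cup A_t$, with $t\le|A|/g_0+g$, in which the set $Z_i$ of common non-neighbors of $A_i$ in $Y$ has size at least $n^{\delta/2}$. As $g$ is a large constant,
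\begin{equation}
\label{et}
(p/2)^t\ge n^{-\delta/4}.
\end{equation}

Next we choose pairwise adjacent vertices $z_i\in Z_i$, $i\in[t]$. Put $\zeta=\ln^{-2}n$. Once $z_1,\ldots,z_j$ are chosen, let $U_j$ be the set of their common neighbors in $Y$, with $U_0=Y$. We maintain the following conditions.
\begin{itemize}
\item $|U_j|\ge(p/2)^j|Y|$, and $|Z_i\cap U_j|\ge(p/2)^j|Z_i|$ for all $i>j$.
\item Each $v\notin Y\cup A$ has at least $(q/2-2j\zeta/p)|U_j|$ non-neighbors in $U_j$.
\end{itemize}
They hold for $j=0$. Suppose that they hold for some $j<t$. By (\ref{et}), all the sets in the first condition have size at least $n^{\delta/4}$. So we can choose $z_{j+1}\in Z_{j+1}\cap U_j$ outside $E_\zeta(U_j)$ and outside all the sets $E_\zeta(Z_i\cap U_j)$, $i>j$, since this excludes only $O(\ln^6n)$ vertices. The first condition is preserved by (\ref{etyp}). If the non-neighbors of $v\notin Y$ form a fraction $\beta$ of $U_j$, then by (\ref{etyp}) they form a fraction at least $(p\beta-\zeta)/(p+\zeta)\ge\beta-2\zeta/p$ of $U_{j+1}$. So the second condition is preserved too.

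The final set $U_t$ has size at least $n^{1/2+3\delta/4}$. Since $t\zeta=o(1)$, each $v\notin Y\cup A$ has at least $q|U_t|/4$ non-neighbors in it. Let $K\subseteq U_t$ be given by Lemma \ref{janson}. Then $K\cup\{z_1,\ldots,z_t\}$ is a clique in $Y$. A vertex of $A_i$ is not adjacent to $z_i$, and any other vertex outside $Y$ has a non-neighbor in $K$. Therefore every maximal clique of $G$ that contains this clique lies in $Y$. \hfill$\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{small}:}\,
Put $\rho=n^{1/2-\delta}$ and $s=\lceil(1-\delta)\log_{1/p}n\rceil$. By Lemma \ref{routine}(ii) it is enough to avoid monochromatic $s$-cliques. We show that there are $n^{O(1)}$ sets of polylogarithmic size such that every $s$-clique of $R$ has a constant fraction of its vertices in one of them.

We use the deletion method of R\"odl and Ruci\'nski \cite{RR}, in the following form.
\vspace{0.1cm}

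\noindent
{\bf Claim 1:}\, Consider a family, possibly with repetitions, of sets of at most $h$ pairs. Each pair is an edge independently with probability $p$, and a member is {\em present} if all its pairs are edges. Suppose that the expected number of present members is at most $\mu$, where $\mu>0$. Then with probability at least $1-2^{-t}$ there is a set $F$ of at most $th$ pairs such that at most $2\mu$ present members are disjoint from $F$.
\vspace{0.1cm}

\noindent
{\bf Proof of claim:}\, If there is no such $F$, then greedy choice gives more than $(2\mu)^t$ sequences of $t$ pairwise disjoint present members. The expected number of such sequences is at most $\mu^t$. Apply Markov's inequality. \hfill$\Box$
\vspace{0.1cm}

Fix a constant $0<\gamma<1$ so small that $\lambda=(e/(\gamma p))^{\gamma s}\le n^{\delta/4}$, and put
$$
f_j=(\lambda\rho)^jp^{\binom j2},\qquad\Gamma=2(s+1)^2,\qquad D=\ln^7n .
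$$
Given a family $\WW$ of sets, call a clique {\em $\WW$-sparse} if it has at most $\gamma s$ vertices in each member of $\WW$. Call a set $R$ {\em $d$-good} if there is a family $\WW$ of at most $\Gamma^dn$ subsets of $R$, each of size at most $D$, such that for every $0\le j\le s$ the number of $\WW$-sparse $j$-cliques in $R$ is at most $\Gamma^df_j$. This property depends only on the induced subgraph $G[R]$. When it holds, fix such a family $\WW_d(R)$, also as a function of $G[R]$.
\vspace{0.1cm}

\noindent
{\bf Claim 2:}\, Whp, for every $0\le d\le\ln n$, every set $R$ with $|R|\le\rho$ and $|R|<s^d$ is $d$-good.
\vspace{0.1cm}

\noindent
{\bf Proof of claim:}\,
Fix $1\le d\le\ln n$, a nonempty set $R$ with $|R|\le\rho$, a subset $R'\subseteq R$, and $0\le j\le s$. Expose $G[R']$, and suppose that $R'$ is $(d-1)$-good. A {\em candidate} is a pair $(Q,J)$ such that
\begin{itemize}
\item $Q$ is a $j$-subset of $R$, and $Q\cap R'$ is a $\WW_{d-1}(R')$-sparse clique;
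\item $J$ is a set of at most $\gamma s|Q\setminus R'|$ pairs in $Q$, each having an end outside $R'$.
\end{itemize}
With this candidate we associate the set of pairs in $Q$ that have an end outside $R'$ and do not belong to $J$. None of these pairs has been exposed.

Suppose that $Q\cap R'$ is given and has size $i$. There are at most $\rho^{j-i}$ choices for $Q$. At most $s(j-i)$ pairs in $Q$ have an end outside $R'$, so there are at most $(e/\gamma)^{\gamma s(j-i)}$ choices for $J$. Each resulting candidate is present with probability at most $p^{\binom j2-\binom i2-\gamma s(j-i)}$. The product of these three bounds is $f_j/f_i$. Hence the expected number of present candidates is at most
$$
\sum_{i=0}^j\Gamma^{d-1}f_i\cdot\frac{f_j}{f_i}\le(s+1)\Gamma^{d-1}f_j .
$$
Apply Claim 1 with $h=s^2$ and $t=3|R|\lceil\log n\rceil$. The failure probability is at most $n^{-3|R|}$, which allows a union bound over $d,R,R'$ and $j$. Take the union of the sets $F$ over all $j$. We conclude that whp, for all $d,R,R'$ as above with $R'$ being $(d-1)$-good, there is a graph $F(R')$ on $R$ with $O(|R|\ln^4n)$ edges such that, for each $j$, at most $2(s+1)\Gamma^{d-1}f_j$ present candidates avoid $F(R')$. (We suppress the dependence on $R$ and $d$.) Let $X(R')$ be the set of vertices of $R\setminus R'$ whose degree in $F(R')$ exceeds $D$. Then $|X(R')|\le|R|/s^2$.

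Assume this, and apply induction on $d$. The empty set is $d$-good for every $d$, which settles the case $d=0$. Let $d\ge1$ and let $R$ be nonempty, with $|R|\le\rho$ and $|R|<s^d$. Define
$$
R_0=\emptyset,\qquad R_{i+1}=R_i\cup X(R_i)\quad(0\le i\le s).
$$
This is legitimate: for $i\le s$ we have $|R_i|\le|R|/s<s^{d-1}$, so $R_i$ is $(d-1)$-good by induction. Let $\WW$ consist, for all $0\le i\le s$, of the members of $\WW_{d-1}(R_i)$ and of the neighborhoods in $F(R_i)$ of the vertices of $R\setminus R_{i+1}$. These sets have size at most $D$, and there are at most $(s+1)(\Gamma^{d-1}n+n)\le\Gamma^dn$ of them.

Let $Q\subseteq R$ be a $\WW$-sparse $j$-clique, $j\le s$. The $s+1$ sets $X(R_i)$ are pairwise disjoint, so $Q$ misses one of them, say $X(R_i)$. Each vertex of $Q\setminus R_i$ then lies in $R\setminus R_{i+1}$, and therefore has at most $\gamma s$ neighbors in $Q$ in the graph $F(R_i)$. Let $J$ be the set of edges of $F(R_i)$ inside $Q$ that have an end outside $R_i$. Then $(Q,J)$ is a candidate for $R'=R_i$ which is present and avoids $F(R_i)$. Summing over $i$, there are at most $2(s+1)^2\Gamma^{d-1}f_j=\Gamma^df_j$ such cliques $Q$. So $R$ is $d$-good. \hfill$\Box$
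\vspace{0.1cm}

Let $d$ be the least integer with $s^d>\rho$. Then $\Gamma^d\le s^{3d}\le(s\rho)^3\le n^2$, while
$$
f_s=\left(\lambda\rho\,p^{(s-1)/2}\right)^s\le\left(p^{-1/2}n^{-\delta/4}\right)^s<n^{-2}.
$$
By Claim 2, every $R$ with $|R|\le\rho$ has a family $\WW$ of at most $n^3$ subsets of size at most $D$ for which $R$ has no $\WW$-sparse $s$-clique.

It remains to count the cliques inside a member of $\WW$, which we do by the argument of Kleitman and Winston \cite{KW}. Let $c(w)$ be the largest number of cliques, including the empty one, in a set of at most $w$ vertices of $G$. Put $w_0=10q^{-2}\ln n$. Delete vertices supplied by Lemma \ref{routine}(iii) one at a time, until fewer than $w_0$ remain. Classifying each clique by its first deleted vertex gives
$$
c(w)\le2^{w_0}+w\,c\big((1+p)w/2\big).
$$
Iterating, $c(D)\le2^{w_0}(D+1)^{O(\ln D)}=n^{O(1)}$.

Thus there are $n^{O(1)}$ subsets of $R$, each of size more than $\gamma s$, such that every $s$-clique in $R$ contains one of them. Give each vertex of $R$ a random color from its list, independently. Each of these subsets is monochromatic with probability at most $C^{1-\gamma s}$. Since $s=\Theta(\log n)$, for a large enough constant $C$ there is an outcome in which none of them is monochromatic. \hfill$\Box$

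\section{Completing the proofs}

In this section $G$ is a fixed graph on $n$ vertices that satisfies the conclusions of Lemmas \ref{large}, \ref{small} and \ref{routine}. As $\delta$ is arbitrary, Theorem \ref{t12} follows from Propositions \ref{pup} and \ref{plow} below. Its case $p=1/2$, in which $1/y=\varphi$, together with Proposition \ref{ppaint} gives Theorem \ref{t11}.

Put $\alpha_0=y^2/q$. The equation defining $y$ gives
\begin{equation}
\label{ealpha}
1-p\alpha_0=y,\qquad q\alpha_0=y^2,
\end{equation}
and $\alpha_0<1$ because $y>q$.

\begin{prop}
\label{pup}
$\ch(G)\le\lceil(1/2+2\delta)\log_{1/y}n\rceil$.
\end{prop}

\noindent
{\bf Proof:}\,
Let $k$ be the right-hand side, so that $y^k\le n^{-1/2-2\delta}$, and let lists of size $k$ be given. Treat the colors independently. With probability $1-\alpha_0$ declare the color $c$ {\em spare}. Otherwise choose a uniformly random vertex $v_c$, and say that $c$ {\em covers} the vertices of $N(v_c)$.

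By (\ref{ealpha}) and Lemma \ref{routine}(i), a given color fails to cover a given vertex with probability $y+o(1)$. It fails to cover it and is not spare with probability $y^2+o(1)$. Let $R$ be the set of vertices covered by no color of their list. Its expected size is
$$
n(y+o(1))^k\le n^{1/2-2\delta+o(1)}.
$$
With $C$ as in Lemma \ref{small}, the expected number of vertices of $R$ having fewer than $C$ spare colors in their list is at most
$$
n\,k^C(y^2+o(1))^{k-C}\le n^{-4\delta+o(1)}.
$$
So there is an outcome in which $|R|\le n^{1/2-\delta}$ and every vertex of $R$ has at least $C$ spare colors. Color $R$ with spare colors, using Lemma \ref{small}, and give every other vertex a color from its list that covers it. The class of a color $c$ that is not spare lies in $N(v_c)$, so all classes are free. \hfill$\Box$
\vspace{0.2cm}

For the lower bounds we play random lists against the containers, as was done for independent sets in hypergraphs by Saxton and Thomason \cite{ST}. To a sequence $Y_1,\ldots,Y_b$ of free sets associate a scheme $\sigma$ as follows. If $|Y_c|<n^{1/2+\delta}$, put $B_c=\emptyset$. Otherwise use Lemma \ref{large} to choose $B_c$ with $|Y_c\setminus H(B_c)|\le n^\delta$. Then
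\begin{itemize}
\item[(a)] at most $bn^\delta$ vertices $w$ lie in a set $Y_c$ with $c\in M_\sigma(w)$;
\item[(b)] at most $bn^{1/2+\delta}$ vertices $w$ lie in a set $Y_c$ with $c\in O_\sigma(w)$.
\end{itemize}

Let $W\subseteq V$ and let $a=O(\log n)$ be a positive integer. A {\em demand} is a pair $(W',P)$, where $W'\subseteq W$ and $P$ assigns a set $P(w)\subseteq[b]$ to each $w\in W'$. Its {\em weight} is
$$
\sum_{w\in W'}\left(\frac{\max\{|P(w)|-a,0\}}{b}\right)^a .
$$
Since $a^2=o(b)$, if $|P(w)|\ge xb$ for all $w\in W'$, where $x>0$ is a constant, then the weight is at least $(1-o(1))|W'|x^a$.

\begin{lemma}
\label{lists}
Given at most $e^{\ln^5n}$ demands, there are $a$-element sets $L(w)\subseteq[b]$, $w\in W$, with the following property. For each given demand $(W',P)$ of weight $\mu\ge n^\delta$, at least $\mu/2$ vertices $w\in W'$ satisfy $L(w)\subseteq P(w)$.
\end{lemma}

\noindent
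{\bf Proof:}\,
Choose the sets uniformly and independently. The probability that $L(w)\subseteq P(w)$ is at least the contribution of $w$ to the weight. By the Chernoff bound, each relevant demand fails with probability at most $e^{-n^\delta/8}$. \hfill$\Box$

\begin{prop}
\label{plow}
$\ch(G)>\lfloor(1/2-5\delta)\log_{1/y}n\rfloor$.
\end{prop}

\noindent
{\bf Proof:}\,
Let $k$ be the right-hand side, so that $y^k\ge n^{-1/2+5\delta}$. Apply Lemma \ref{lists} with $W=V$ and $a=k$ to the demands $(V,M_\sigma)$ and $(V,O_\sigma)$, for all schemes $\sigma$. Suppose that there is a clique coloring from the resulting lists. Let $\sigma$ be the scheme of its classes $Y_1,\ldots,Y_b$, and let $\alpha b$ be the number of $c$ with $B_c\ne\emptyset$. By Lemma \ref{routine}(i), the averages of $|M_\sigma(w)|/b$ and of $|O_\sigma(w)|/b$ over $w\in V$ are at least $q\alpha-o(1)$ and $1-p\alpha-o(1)$, respectively.

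If $\alpha\ge\alpha_0$, then by (\ref{ealpha}) and convexity the weight of $(V,M_\sigma)$ is at least
$$
n(y^2-o(1))^k\ge n^{10\delta-o(1)}.
$$
So at least $n^{9\delta}$ vertices $w$ have their whole list, and hence their color, in $M_\sigma(w)$. This contradicts (a). If $\alpha<\alpha_0$, then in the same way the weight of $(V,O_\sigma)$ is at least $n(y-o(1))^k\ge n^{1/2+5\delta-o(1)}$, and this contradicts (b). \hfill$\Box$
\vspace{0.2cm}

In the on-line game Lister marks two groups of vertices together: a small group that is close to winning, and a large fresh one. To stop the small group, Painter has to spend many rounds on small color classes. These rounds hardly affect the large group, whose survivors then come even closer to winning.

\begin{prop}
\label{ppaint}
Let $p=1/2$ and let $m\ge3$ be a constant. Suppose that $G$ also satisfies the conclusion of Lemma \ref{harris}. Then
$$
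(1-1/m)(1-10\delta)\log n\le\pt(G)\le(1+o(1))\log n .
$$
\end{prop}

\noindent
{\bf Proof:}\,
The upper bound is a standard weight argument. Write the minimum degree as $(1-\theta)n$, where $\theta=1/2+o(1)$. Give weight $\theta^{-j}$ to an uncolored vertex that has been marked $j$ times. By averaging, some neighborhood contains at least a fraction $1-\theta$ of the weight of the set marked by Lister. Painter colors the marked vertices in this neighborhood. The total weight at the end of a round then never exceeds its initial value $n$, so no uncolored vertex has been marked more than $\log_{1/\theta}n$ times.

For the lower bound we need two observations. The first is that
\begin{equation}
\label{edense}
\mbox{for all $\sigma$ and $x$, at least one of $\MM(\sigma,x)$ and $\OO(\sigma,x)$ is dense.}
\end{equation}
Indeed, if $B_c\neq\emptyset$, then one of the sets $X$ and $V\setminus X$ misses at least half of $B_c$. Hence $M_\sigma(X)\cup O_\sigma(V\setminus X)=[b]$ for every $X$. So $X\notin\MM(\sigma,x)$ implies $V\setminus X\in\OO(\sigma,x)$.

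The second concerns the increasing bijection $r(x)=1/(2\log(1/x))$ from $(0,1)$ to $(0,\infty)$. It satisfies
\begin{equation}
\label{er}
r(x)+r(1-x)\ge1 .
\end{equation}
For $e^{-2}\le x\le1-e^{-2}$ this holds because $r$ is convex on $[e^{-2},1)$ and $r(1/2)=1/2$. For other $x$, one of the two arguments exceeds $2^{-1/2}$, and $r(2^{-1/2})=1$.

Put $\Lambda=(1-10\delta)\log n$, $a_i=\lfloor i\Lambda/m\rfloor$ and $k=a_{m-1}$. We show that Lister wins the game with parameter $k$, so that $\pt(G)\ge k+1$. For $0\le i\le m-2$ define the constant $x_i$ by $r(x_i)=(m-1-i)/m$, and put $x_{m-1}=0$. For $i\le m-2$ we have $k-a_i\le r(x_i)\Lambda+1$ and, by (\ref{er}), $a_{i+1}\le r(1-x_i)\Lambda$. Since $x^{r(x)\Lambda}=n^{-1/2+5\delta}$ for every $x$, it follows that
\begin{equation}
\label{ex}
x_i^{\,k-a_i}\ge x_i\,n^{-1/2+5\delta},\qquad
(1-x_i)^{a_{i+1}}\ge n^{-1/2+5\delta}.
\end{equation}

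Let $V_0,\ldots,V_{m-1}$ be as in Lemma \ref{harris}, and let $W_i$ denote the set of currently uncolored vertices of $V_i$. Say that the game is in {\em position $i$} if
\begin{itemize}
\item each vertex of $W_i$ has been marked exactly $a_i$ times, and no vertex of any $V_j$ with $j>i$ has been marked;
\item for every scheme $\sigma$ such that $\MM(\sigma,x_i)$ is dense, at least $n^{1/2+4\delta}$ vertices $w\in W_i$ satisfy $N(w)\in\MM(\sigma,x_i)$.
\end{itemize}
The game starts in position $0$. This follows from Lemma \ref{harris}, with the first scheme consisting of empty sets only. In position $m-1$ Lister has won, because $\MM(\sigma,0)$ contains all sets and so $W_{m-1}\neq\emptyset$. It is thus enough to show that from position $i\le m-2$ Lister can either win or reach position $i+1$.

Lister applies Lemma \ref{lists} twice. He chooses lists of size $k-a_i$ on $W_i$, using the demands
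$$
\big(\{w\in W_i:\ N(w)\in\MM(\sigma,x_i)\},\ M_\sigma\big)
$$
for all $\sigma$ such that $\MM(\sigma,x_i)$ is dense. By (\ref{ex}), each of them has weight at least $n^{8\delta}$. He chooses lists of size $a_{i+1}$ on $V_{i+1}$, using the demands
$$
\big(\{w\in V_{i+1}:\ N(w)\in\OO(\sigma,x_i)\cap\MM(\sigma',x_{i+1})\},\ O_\sigma\big)
$$
for all $\sigma,\sigma'$ such that both families are dense. By Lemma \ref{harris} and (\ref{ex}), each of them has weight at least $n^{1/2+5\delta}/(6m)$.

Then, for $c=1,\ldots,b$, he marks the uncolored vertices of $W_i\cup V_{i+1}$ whose list contains $c$. Let $Y_c$ be the set colored by Painter in response. (If there is nothing to mark, the round is skipped and $Y_c=\emptyset$.) Let $\sigma$ be the scheme of $Y_1,\ldots,Y_b$. By (\ref{edense}) there are two cases.
\vspace{0.1cm}

\noindent
{\bf Case 1:}\, $\MM(\sigma,x_i)$ is dense. At least $n^{8\delta}/2$ of the vertices $w$ that were in $W_i$ before these rounds have $L(w)\subseteq M_\sigma(w)$. By (a), at most $bn^\delta$ of them have been colored. Any other one has now been marked $k$ times, and Lister wins.
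\vspace{0.1cm}

\noindent
{\bf Case 2:}\, $\OO(\sigma,x_i)$ is dense. Let $\sigma'$ be any scheme for which $\MM(\sigma',x_{i+1})$ is dense. At least $n^{1/2+5\delta}/(12m)$ vertices $w\in V_{i+1}$ satisfy both $N(w)\in\MM(\sigma',x_{i+1})$ and $L(w)\subseteq O_\sigma(w)$. By (b), at most $bn^{1/2+\delta}$ of them have been colored, so at least $n^{1/2+4\delta}$ remain. Every uncolored vertex of $V_{i+1}$ has been marked exactly $a_{i+1}$ times. The game is therefore in position $i+1$. \hfill$\Box$

\section{Concluding remarks and open problems}

We have determined the clique paint number only for $p=1/2$. Painter's strategy gives $\pt(G(n,p))\le(1+o(1))\log_{1/q}n$ whp for every fixed $p$, but the proof of (\ref{edense}) uses the symmetry between edges and non-edges. It would be interesting to find the constant for the other values of $p$.

The ratio between the value in Theorem \ref{t12} and the bound $\frac12\log_{1/q}n$ of \cite{MMP} tends to $2$ as $p\to1$ and to $1$ as $p\to0$. This suggests asking whether Kahn's theorem is restored in sparse graphs: is it true that whp $\ch(G(n,p))=(1+o(1))\chi_c(G(n,p))$ whenever $p\to0$ and $np\to\infty$? Our proofs need $p$ to be fixed.

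Finally, Demidovich and Zhukovskii \cite{DZ} showed that whp $\chi_c(G(n,1/2))=\frac12\log n-\Theta(\log\log n)$. We do not know the order of the error terms in Theorem \ref{t11}.

\end{document}
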